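\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\Wb}{Wb}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cc}{\mathbf{c}_{p,d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Exact asymptotics for unbounded samples]{Boundary conditions and exact asymptotics\\ for the optimal matching of unbounded samples}
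\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05, 60F25, 49Q22}
\keywords{matching problem, optimal transport, geometric probability}

\begin{document}
\begin{abstract}
We find the leading term of the $p$-Wasserstein cost between a rapidly decaying density on $\R^d$ and its empirical measure, for all $p\ge1$ and $d\ge2$, without symmetry assumptions. For $p\le d$ this rests on a proof of the conjecture that the matching constant of the cube is unchanged when mass may be exchanged with the boundary. For $p>d$, where only the order of magnitude was known even for Gaussian samples, the cost is carried by a thin layer and is governed by a Poisson process of exponential intensity. We also show that for radially nonincreasing densities and $p<d$, the integrability of $\rho^{1-p/d}$ is necessary and sufficient for the high-resolution formula to have a finite limit.
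\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$ and $p\ge1$, let $(X_i)$ be i.i.d.\ points with density $\rho$ on $\R^d$, and set $\mu_n:=\sum_{i=1}^n\delta_{X_i}$. We study $\EE[W_p^p(\mu_n,n\rho)]$ as $n\to\infty$. Caglioti, Goldman, Pieroni and Trevisan \cite[Theorem 1.6]{CGPT} found its order when $\rho=e^{-V}$ with $V$ radial, $C^1$ and, for some $q>0$,
\begin{equation}\label{radial}
 C^{-1}t^{q-1}\le V'(t)\le Ct^{q-1}\qquad\text{for }t\ge1.
\end{equation}
For $p\le d$ they enclose the prefactor between two constants which are conjectured to be equal, and for $p>d$ they give no prefactor. We close both gaps and remove the radial symmetry.

The two constants come from the uniform density on $Q:=(0,1)^d$. For that density let
\[
 \sw_n:=\EE[W_p^p(\mu_n,n\one_Q)],\qquad \sbb_n:=\EE[\Wb_Q^p(\mu_n,n)],
\]
where $\Wb$ is the boundary Wasserstein distance \eqref{defWb}. For real $m>0$ put
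\[
 \eta_m:=m\,\sr_m^p,\qquad \sr_m:=\begin{cases}m^{-1/2}(\log(1+m))^{1/2}&\text{if }d=2,\\ m^{-1/d}&\text{if }d\ge3.\end{cases}
\]
The upper bound of \cite{CGPT} involves $\limsup\sw_n/\eta_n$ and the lower bound involves $\liminf\sbb_n/\eta_n$. Our first result proves the conjecture stated in \cite[Remark 1.3]{CGPT} for all $d\ge2$.

\begin{theorem}\label{thm:cube}
For every $d\ge2$ and $p\ge1$ there is $\cc\in(0,\infty)$ such that
\[
 \lim_{n\to\infty}\frac{\sw_n}{\eta_n}=\lim_{n\to\infty}\frac{\sbb_n}{\eta_n}=\cc.
\]
For $d=2$ we have $\mathbf c_{p,2}=\kappa_p(4\pi)^{-p/2}$, where $\kappa_p$ is the constant of \cite{AGGT}, see \eqref{AGGT}.
\end{theorem}

We now describe the densities. Let $\rho=e^{-V}$ be a probability density with $V$ locally Lipschitz. We assume that there are a locally Lipschitz function $h>0$, a locally Lipschitz vector field $v$ with $|v|\le h$, and $K\ge1$ such that, almost everywhere outside some ball,
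\begin{equation}\label{H}\tag{H}
 h|\nabla V|\le K,\qquad v\cdot\nabla V\ge\frac1K,\qquad\text{and}\qquad |\nabla h|+|\nabla v|\to0\ \text{ as }|x|\to\infty.
\end{equation}
Thus $h$ is the length over which $\rho$ changes by a bounded factor, and $v$ is a direction in which $\rho$ decays.

\begin{remark}\label{rem:ex}
There are two main examples.

(a) If $|\nabla V|\le C|x|^{q-1}$ and $x\cdot\nabla V\ge|x|^q/C$ outside a ball, take $h=|x|^{1-q}$ and $v=hx/|x|$ there. This contains \eqref{radial}, as well as potentials such as $\sum_i|x_i|$.

(b) Suppose that outside a ball $V$ is $C^2$, $\nabla V\ne0$, and the von Mises type condition
\begin{equation}\label{vM}
 |\nabla^2V|=o(|\nabla V|^2)\qquad\text{as }|x|\to\infty
\end{equation}
holds. Take $h=1/|\nabla V|$ and $v=\nabla V/|\nabla V|^2$ there. This contains all nondegenerate Gaussians and, up to additive constants, $|x|^q$, $x_1^2+x_2^4$ (for $d=2$), $e^{|x|}$ and $\log^2(1+|x|)$.
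\end{remark}

Set
\begin{equation}\label{deftau}
 \Phi:=V-d\log h,\qquad \Phi_n:=\Phi-\log n,\qquad \tau_n:=\int_{\{|\Phi_n|\le1\}}h^{p-d}.
\end{equation}
A cube of side $h(x)$ at $x$ contains about $n\rho h^d=e^{-\Phi_n}$ points, so the sample thins out near $\{\Phi_n=0\}$. For an increasing bi-Lipschitz function $U:\R\to\R$, let $\Pi_U$ be the Poisson process on $\R^d$ with intensity $e^{-U(x_1)}dx$ and set
\begin{equation}\label{defGamma}
 \Gamma(U):=\lim_{M\to\infty}\frac{1}{(2M)^{d-1}}\EE\big[\Wb^p_{(-M,M)^d}(\Pi_U,e^{-U(x_1)})\big].
\end{equation}
We write $\gamma_{p,d}$ for $\Gamma(U)$ when $U(t)=t$. Our main result is the following. It includes the assertion that the limits \eqref{defGamma} appearing in it exist in $(0,\infty)$.

\begin{theorem}\label{mainthm}
Assume \eqref{H}. As $n\to\infty$:
\begin{enumerate}
\item[(i)] If $p<d$, then $\int\rho^{1-p/d}<\infty$ and
\[
 \EE[W_p^p(\mu_n,n\rho)]\sim\cc\,\eta_n\int_{\R^d}\rho^{1-\frac pd}.
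\]
\item[(ii)] If $p=d$, then
\[
 \EE[W_p^p(\mu_n,n\rho)]\sim\begin{cases}\frac1{4\pi}\int_{\R^2}(\log n-\Phi)_+&\text{if }d=2,\\[2pt] \mathbf c_{d,d}\,|\{\Phi\le\log n\}|&\text{if }d\ge3.\end{cases}
\]
\item[(iii)] If $p>d$, then $\EE[W_p^p(\mu_n,n\rho)]\simeq\tau_n$, and $W_p^p(\mu_n,n\rho)/\EE[W_p^p(\mu_n,n\rho)]\to1$ in $L^1$.
\item[(iv)] If $p>d$ and $V$ is as in Remark \ref{rem:ex}(b), then with $\Sigma_n:=\{n\rho=|\nabla V|^d\}$,
\[
 \EE[W_p^p(\mu_n,n\rho)]\sim\gamma_{p,d}\int_{\Sigma_n}|\nabla V|^{d-1-p}\,d\HH^{d-1}.
\]
\item[(v)] If $p>d$ and $V$ is radial and satisfies \eqref{radial}, let $R_n$ be the large solution of $V(R_n)+d(q-1)\log R_n=\log n$, and set $h_n:=R_n^{1-q}$ and $U_n(t):=V(R_n+th_n)-V(R_n)$. Along every subsequence on which $U_n\to U$ locally uniformly,
\[
 \EE[W_p^p(\mu_n,n\rho)]\sim\Gamma(U)\,\HH^{d-1}(\partial B_{R_n})\,h_n^{p-d+1}.
\]
\end{enumerate}
\end{theorem}

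\begin{remark}
By \eqref{radial} the sequence $U_n$ is precompact. Hence (i), (ii) and (v) give the exact asymptotics for all $p$ under precisely the hypothesis of \cite{CGPT}. For the centered Gaussian with covariance $\Sigma$ and $p>d$, (iv) reads
\[
 \EE[W_p^p(\mu_n,n\rho)]\sim\gamma_{p,d}\,(2\log n)^{d-1-\frac p2}\int_{\{x\cdot\Sigma^{-1}x=1\}}|\Sigma^{-1}x|^{d-1-p}\,d\HH^{d-1}.
\]
We do not know $\gamma_{p,d}$, or $\cc$ for $d\ge3$, in closed form.
\end{remark}

Polynomial tails do not satisfy \eqref{H}. It is suggested in \cite{CGPT} that for $p<d$ the condition $\int\rho^{1-p/d}<\infty$ should suffice. We confirm this for monotone densities, with no assumption of regularity or decay.

\begin{theorem}\label{thm:mono}
Let $1\le p<d$ and let $\rho$ be a radially nonincreasing probability density. Then
\[
 \lim_{n\to\infty}\frac1{\eta_n}\EE[W_p^p(\mu_n,n\rho)]=\cc\int_{\R^d}\rho^{1-\frac pd}\in(0,\infty].
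\]
\end{theorem}

\begin{remark}
Monotonicity cannot simply be dropped, for the same reason as in quantization \cite[Section 6]{GL}. For large $k$, spread a mass proportional to $2^{-k}$ uniformly on a spherical shell of volume one and inner radius $(2^k/k^2)^{1/p}$. Then $\rho$ has a finite $p$-th moment and $\int\rho^{1-p/d}<\infty$. With probability bounded below, no point falls in the shells of index at least $\log_2n$. Hence $\EE[W_p^p(\mu_n,n\rho)]\ges n/(\log n)^2\gg\eta_n$.
\end{remark}

\subsection*{Previous results, heuristics and strategy of proof}
The order of $\sw_n$ has been known since \cite{AKT}, see \cite[Section 4]{Le} and \cite{GT}. The convergence of $\sw_n/\eta_n$ is proved in \cite{BaBo,DSS,GT} for $d\ge3$ and in \cite{AST} for $p=d=2$. In the plane, Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}, building on \cite{ATV}, recently obtained the limit for every $p$ for the bipartite problem on the torus. The case $p=1$ of the present problem on the square is in \cite{HWWM}.

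The gap between an upper and a lower constant goes back to \cite{BaBo,DSS}; see \cite{DY} for earlier work on $p=1$. It was closed for $p=2$ by PDE methods in \cite{AGT,GHT}, see also \cite{Xu} for the quadratic bipartite problem. For $d\ge3$ and all $p$, Huesmann and Wachtel \cite{HW} identify $\lim\sbb_n/\eta_n$ with the cost of the best stationary coupling, and leave its equality with $\lim\sw_n/\eta_n$ open. By Theorem \ref{thm:cube}, the two-sided high-resolution bounds recalled in \cite[Theorem 1.1]{HW} are limits. Gaussian samples were studied in \cite{Le,Ta,LZ,CP}, and the closest work to ours is \cite{CGPT}.

Three ideas are added here.
\begin{itemize}
\item \emph{Averaging over scales.} Cut $Q$ into small cubes and solve the boundary problem in each. Gluing the solutions leaves an error in one marginal, and a priori this error costs as much to remove as the whole transport. We do the gluing at $J$ well separated scales and average the $J$ plans. The cost is linear in the plan, whereas the fluxes that remove the errors are almost martingale differences, so their average is small. This is reminiscent of De Giorgi's averaging over layers.
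\item \emph{A weighted transport inequality.} The radial and angular constructions of \cite{CGPT} are replaced by a single inequality, Lemma \ref{lem:global}. It is proved by the Lyapunov function method of \cite{BBCG}.
\item \emph{Reversing superadditivity for $p>d$.} Here the cost sits in the layer $\{|\Phi_n|\les1\}$. The local and global terms of \cite{CGPT} are then of the same order, so their decomposition loses the constant. We glue boundary plans on balls of radius $Lh$ instead. The denser region next to the layer absorbs the gluing error, at a relative cost which vanishes as $L\to\infty$.
\end{itemize}
The splitting into local and global terms, the use of $\Wb$ for lower bounds and the use of continuous coverings follow \cite{BaBo,GT,AGT,CGPT}. The preprint \cite{AGGT} is used only for the existence and value of the limit $\mathbf c_{p,2}$ when $p\ne2$.

\section{Notation and preliminary results}
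\subsection{Notation}
Absolutely continuous measures are identified with their densities, and $p'$ is the exponent conjugate to $p$. Constants in $\les$ and $\simeq$ may depend on $p$, $d$ and the data in \eqref{H}; further dependence is shown by subscripts. We write $a_n\sim b_n$ if $a_n/b_n\to1$. Optimal plans depending on a parameter are always chosen measurably. We often combine the triangle inequality with Minkowski's inequality for the expectation.

We use the following known facts \cite{AKT,Le,GT}: for all $p\ge1$ and $d\ge2$,
\begin{equation}\label{known}
 \sbb_n\le\sw_n\les\eta_n,\qquad\text{and if $d\ge3$, }\ \sw_n/\eta_n\text{ converges to a positive limit.}
\end{equation}
We set $\sw_0=\sbb_0=0$. If $N$ is binomial with mean $m\ge a>0$, then Rosenthal's and Chernoff's inequalities give, for $s\ge1$,
\begin{equation}\label{binom}
 \EE[|N-m|^s]\les_{a,s}m^{s/2},\qquad \EE[\sw_N]\les_a\eta_m.
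\end{equation}
Once Theorem \ref{thm:cube} is proved, they also give
\begin{equation}\label{binom2}
 \EE[\sw_N]\sim\EE[\sbb_N]\sim\cc\,\eta_m\qquad\text{as }m\to\infty.
\end{equation}

\subsection{The Wasserstein distance}
For measures of equal mass, $W_p^p(\mu,\lambda)$ is the minimum of $\int|x-y|^pd\pi$ over plans $\pi$ with marginals $\mu$ and $\lambda$. We write $W_\Omega$ for the distance between the restrictions to $\Omega$. Since plans can be added, $W_p^p$ is subadditive in the pair $(\mu,\lambda)$. The next lemma is classical, see \cite[Theorem 2]{Le}.

\begin{lemma}\label{lem:dual}
Let $\nu\ll\lambda$ be densities with equal mass and finite $p$-th moments. If $\int u(\nu-\lambda)\le A\|\nabla u\|_{L^{p'}(\lambda)}$ for all $u\in C_c^\infty(\R^d)$, then $W_p(\nu,\lambda)\le pA$.
\end{lemma}
\begin{proof}
For $p=1$ this is Kantorovich duality. For $p>1$, the Hahn--Banach theorem gives a field $j$ with $\|j\|_{L^p(\lambda)}\le A$ and $\int u(\nu-\lambda)=\int\nabla u\cdot j\lambda$. The curve $\nu_t=(1-t)\lambda+t\nu\ge(1-t)\lambda$ solves the continuity equation with velocity $j\lambda/\nu_t$. The norm of this velocity in $L^p(\nu_t)$ is at most $(1-t)^{1/p-1}A$. We integrate in $t$ and apply \cite[Theorem 8.3.1]{AGS}.
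\end{proof}

\subsection{The boundary Wasserstein distance}
For an open set $\Omega$, following \cite{FG}, let
\begin{equation}\label{defWb}
 \Wb_\Omega^p(\mu,\lambda):=\min\Big\{\int_{\overline\Omega\times\overline\Omega}|x-y|^pd\pi\ :\ \pi_1=\mu\text{ and }\pi_2=\lambda\text{ in }\Omega\Big\}.
\end{equation}
The masses need not agree. The cost $\Wb_\Omega^p$ is subadditive in $(\mu,\lambda)$, $\Wb_\Omega\le W_\Omega$, and $\Wb_\Omega$ satisfies the triangle inequality by the gluing argument of \cite{FG}. For bounded $\Omega$ and constant densities $m,m'$, \cite[Lemma 2.5]{CGPT} states that
\begin{equation}\label{change}
 \Wb_\Omega^p(m,m')\les\diam(\Omega)^{p+d}\frac{|m-m'|^p}{\max(m,m')^{p-1}}.
\end{equation}

\begin{lemma}\label{lem:Wb}
\emph{(a)} Let $(\Omega_z)$ be a measurable family of bounded open sets and $\zeta$ a measure with $\int\one_{\Omega_z}d\zeta(z)\le a$ everywhere. Then $\int\Wb^p_{\Omega_z}(\mu,\lambda)d\zeta(z)\le aW_p^p(\mu,\lambda)$. If all $\Omega_z\subset\Omega$, then $W_p^p$ may be replaced by $\Wb_\Omega^p$.

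\emph{(b)} If $B$ is a ball of radius $r$, then
\[
 |\Wb_B^p(\mu,\lambda)-\Wb_B^p(\mu',\lambda')|\le r^p\big(|\mu-\mu'|(B)+|\lambda-\lambda'|(B)\big).
\]
\end{lemma}
\begin{proof}
(a) Take an optimal plan and replace each segment $[x,y]$ by those components of $[x,y]\cap\Omega_z$ which contain $x$ or $y$. This gives a competitor in $\Omega_z$, in which the pair $(x,y)$ costs at most $|x-y|^{p-1}\HH^1([x,y]\cap\Omega_z)$. Now integrate in $z$.

(b) Added mass can be matched with the boundary. If mass is removed, its former partner can be matched with the boundary.
\end{proof}

\section{The two constants of the cube}
In this section the points are uniform in $Q$. We first turn an optimal boundary plan into a plan which stays in the cube, at the price of an error in the second marginal.

\begin{lemma}\label{lem:onecube}
Let $\delta\in(0,1/4)$ and $N\ge1$. There is a plan $\pi$ on $Q\times Q$, depending measurably on $\mu_N$, with marginals $\mu_N$ and $N(1+\xi)$, such that
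\[
 \EE\int|x-y|^pd\pi\le\sbb_N+C(\delta+\delta^{-p}\sr_N^p)^{1/2}\eta_N,\qquad \EE\big[\|\xi\|_{L^p(Q)}^{2p}\big]\les(\sr_N/\delta)^{2p},
\]
and the law of $\xi$ is invariant under the reflection through the center of $Q$.
\end{lemma}
\begin{proof}
Let $\pi^b$ be optimal for $\Wb_Q^p(\mu_N,N)$ and let $\pi^w$ be optimal for $W_{2p}(\mu_N,N\one_Q)$. Define $Y$ by $NY^{2p}=\int|x-y|^{2p}d\pi^w$. By \eqref{known} with exponent $2p$ we have $\EE[Y^{2p}]\les\sr_N^{2p}$. By optimality and H\"older's inequality,
\[
 \int|x-y|^pd\pi^b\le\int|x-y|^pd\pi^w\le NY^p.
\]
Let $\chi:=\min(1,(\delta^{-1}\dist(\cdot,Q^c)-1)_+)$, and let $\theta\mu_N$ be the first marginal of $\chi(x)\one_{\partial Q}(y)\pi^b$. Then $0\le\theta\le\chi$. Since $\chi$ vanishes within distance $\delta$ of $\partial Q$, we have $\int\theta d\mu_N\le\delta^{-p}NY^p$. Set
\[
 \pi:=\chi(x)\one_Q(y)\pi^b+(1-\chi(x)+\theta(x))\pi^w.
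\]
Its first marginal is $\mu_N$. Disintegrating $\pi^b$ and $\pi^w$ with respect to $y\in Q$, we find that its second marginal is $N(1+\xi)$ with
\[
 \xi(y)=\int(\chi(x)-\chi(y))\,\pi^b_y(dx)-\int(\chi(x)-\chi(y))\,\pi^w_y(dx)+\int\theta(x)\,\pi^w_y(dx).
\]
By Jensen's inequality and $\theta^p\le\theta$, each term has norm at most $Y/\delta$ in $L^p(Q)$. By Cauchy--Schwarz, the expected cost of the second part of $\pi$ is at most
\[
 \Big(\EE\int(1-\chi+\theta)d\mu_N\Big)^{1/2}\big(N\EE[Y^{2p}]\big)^{1/2}\les(\delta+\delta^{-p}\sr_N^p)^{1/2}\eta_N.
\]
To obtain the symmetry, we average $\pi$ with the reflection of the plan built from the reflected sample. Both estimates are preserved.
\end{proof}

\begin{proposition}\label{prop:DN}
For all $d\ge2$ and $p\ge1$, we have $\sw_n\le\sbb_n+o(\eta_n)$.
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1/4)$ and integers $A,J\ge2$; the terms $o(\cdot)$ below may depend on them. Let $\mathcal D_k$ be the partition of $Q$ into cubes of side $\ell_k:=A^{-k}$, and let $\sP_k$ be the operator of averaging on these cubes. We use that $\ell_k\sr_{n\ell_k^d}\le\sr_n$ and that $n^{-1/2}=o(\sr_n)$.

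\emph{Step 1. The averaged plan.} For $1\le k\le J$ apply Lemma \ref{lem:onecube}, rescaled, to the points in each nonempty cube $D\in\mathcal D_k$. Summing over $D$ gives a plan $\pi_k$ with marginals
\[
 \mu_n\qquad\text{and}\qquad\sP_k\mu_n+f_k,\qquad\text{where }\sP_kf_k=0.
\]
Its expected cost is at most $\sum_D\EE[\Wb_D^p(\mu_n,\sP_k\mu_n)]+(C\delta^{1/2}+o(1))\eta_n$. By \eqref{change} and \eqref{binom},
\[
 \sum_D\EE[\Wb_D^p(\sP_k\mu_n,n)]\les_{A,J}n^{1-p/2}=o(\eta_n).
\]
The triangle inequality and Lemma \ref{lem:Wb}(a) then give $\sum_D\EE[\Wb_D^p(\mu_n,\sP_k\mu_n)]\le\sbb_n+o(\eta_n)$. Using the plan $J^{-1}\sum_k\pi_k$, we obtain
\begin{equation}\label{avplan}
 \EE[W_p^p(\mu_n,\nu)]\le\sbb_n+(C\delta^{1/2}+o(1))\eta_n,\qquad\nu:=\frac1J\sum_{k=1}^J(\sP_k\mu_n+f_k).
\end{equation}
For $D\in\mathcal D_k$ let $F_D:=\ell_k(|D|^{-1}\int_D|f_k|^p)^{1/p}$. By Lemma \ref{lem:onecube} and \eqref{binom}, for large $n$,
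\begin{equation}\label{FD}
 \EE[F_D^{2p}]^{\frac1{2p}}\les H:=n\sr_n/\delta,
\end{equation}
with a constant independent of $A$, $J$ and $\delta$.

\emph{Step 2. Fluxes.} For $f$ with zero mean, let $\|f\|_*:=\sup\{\int_Qfu:\|\nabla u\|_{L^{p'}(Q)}\le1\}$. Put $g:=\sP_{k+1}f_k$. The Poincar\'e inequality on the cubes of $\mathcal D_{k+1}$ gives $\|f_k-g\|_*\les\ell_{k+1}\|f_k\|_p$.

Fix $D\in\mathcal D_k$ and translate it to $(0,\ell_k)^d$. Let $g^{(i)}$ be the average of $g$ over the first $i$ variables, so that $g^{(0)}=g$ and $g^{(d)}=0$. Define a field $j_k$ on $D$ by
\[
 (j_k)_i(y):=\int_0^{y_i}(g^{(i-1)}-g^{(i)})(y_1,\dots,y_{i-1},s,y_{i+1},\dots,y_d)\,ds.
\]
Then $\dv j_k=g$, the normal component of $j_k$ vanishes on $\partial D$, and $|D|^{-1}\int_D|j_k|\les F_D$. On each cube of $\mathcal D_{k+1}$, the component $(j_k)_i$ is an affine function of $y_i$ alone, with slope $g^{(i-1)}-g^{(i)}$. Hence $\|j_k-\sP_{k+1}j_k\|_p\les\ell_{k+1}\|f_k\|_p$. Altogether,
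\begin{equation}\label{flux}
 \Big\|\sum_kf_k\Big\|_*\le\Big\|\sum_k\sP_{k+1}j_k\Big\|_p+\frac CA\sum_k\ell_k\|f_k\|_p.
\end{equation}
By \eqref{FD}, the last term has norm at most $CJH/A$ in $L^p(\PP)$.

\emph{Step 3. Cancellation.} Let $\|\cdot\|$ denote the norm of $L^{2p}(\PP\otimes dy)$, and write
\[
 \sP_{k+1}j_k=(\sP_{k+1}-\sP_{k-1})j_k+\sP_{k-1}j_k.
\]
On $D\in\mathcal D_k$ we have $|\sP_{k+1}j_k|\les A^dF_D$, so $\|(\sP_{k+1}-\sP_{k-1})j_k\|\les A^dH$. For $k$ of a fixed parity, these functions are martingale differences in the variable $y$. Burkholder's inequality, with exponent $2p\ge2$, yields
\[
 \Big\|\sum_k(\sP_{k+1}-\sP_{k-1})j_k\Big\|\les A^d\sqrt J\,H.
\]
On a cube of $\mathcal D_{k-1}$, the function $\sP_{k-1}j_k$ is the average of the $A^d$ vectors
\[
 \frac1{|D|}\int_Dj_k=-\frac1{|D|}\int_D(y-y_D)\,\sP_{k+1}f_k,
\]
where $y_D$ is the center of $D\in\mathcal D_k$. These vectors are bounded by $CF_D$. Given the numbers of points in the cubes of $\mathcal D_k$, they are independent, and they are centered by the symmetry in Lemma \ref{lem:onecube}. The Marcinkiewicz--Zygmund inequality gives $\|\sP_{k-1}j_k\|\les A^{-d/2}H\le H/A$.

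\emph{Step 4. Conclusion.} We insert these bounds in \eqref{flux}. We also have $\|\sP_k\mu_n-n\|_*\les\|\sP_k\mu_n-n\|_p$, which is $o(n\sr_n)$ in $L^p(\PP)$ by \eqref{binom}. By Lemma \ref{lem:dual},
\[
 \EE[W_p^p(\nu,n\one_Q)]^{\frac1p}\le p\,n^{\frac1p-1}\EE[\|\nu-n\|_*^p]^{\frac1p}\les\frac1\delta\Big(\frac1A+\frac{A^d}{\sqrt J}+o(1)\Big)\eta_n^{\frac1p}.
\]
We combine this with \eqref{avplan} and send $n\to\infty$, $J\to\infty$, $A\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
For $d\ge3$ we combine Proposition \ref{prop:DN} with \eqref{known}. Let $d=2$, and let $W_{\mathbb T}$ be the $p$-Wasserstein distance of the flat torus $\R^2/\mathbb Z^2$. Since $\Wb_Q\le W_{\mathbb T}\le W_Q$, it is enough to find the asymptotics of $\EE[W_{\mathbb T}^p(\mu_n,n)]$. If $\mu_n'$ is an independent copy of $\mu_n$, then \cite[Theorem 1.1]{AGGT} states that for some $\kappa_p\in(0,\infty)$,
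\begin{equation}\label{AGGT}
 \EE[W_{\mathbb T}^p(\mu_n,\mu_n')]\sim\kappa_p(2\pi)^{-p/2}\eta_n.
\end{equation}
It remains to show that the left-hand side equals $2^{p/2}\EE[W_{\mathbb T}^p(\mu_n,n)]+o(\eta_n)$. We do so by linearization and Gaussian replacement, as in \cite{AST,ATV,AGGT}.

\emph{Step 1. Linearization.} Define $\|\cdot\|_*$ as above, but with periodic test functions of zero mean. If $f$ and $g$ have equal mass and take values in $[(1-\eps)n,(1+\eps)n]$, then
\begin{equation}\label{lin}
 W_{\mathbb T}(f,g)=(1+O(\eps))\,n^{\frac1p-1}\|f-g\|_*.
\end{equation}
For $p=1$ this is duality. For $p>1$ the upper bound follows from the proof of Lemma \ref{lem:dual}, since now $\nu_t\ge(1-\eps)n$.

For the lower bound, lift an optimal plan to $\R^2$ along minimal geodesics. The lift is cyclically monotone, so its restrictions to bounded sets are optimal. By the displacement convexity of $\int f^m$ for all $m>1$ \cite[Proposition 9.3.9]{AGS}, the displacement interpolants have density at most $(1+\eps)n$. Integrating $\nabla u$ along the geodesics gives $\int u(f-g)\le((1+\eps)n)^{1/p'}\|\nabla u\|_{p'}W_{\mathbb T}(f,g)$, which proves \eqref{lin}.

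Cut the torus into $k^2$ equal squares $D$, with $m:=n/k^2\simeq(\log n)^2$, and let $\sP$ be the averaging operator. By \eqref{binom}, $\EE[W_{\mathbb T}^p(\mu_n,\sP\mu_n)]\les k^{2-p}\eta_m=o(\eta_n)$. By Chernoff's inequality, $|\sP\mu_n/n-1|\le(\log n)^{-1/4}$ outside an event whose probability decays faster than any power of $n$. Therefore, up to errors $o(\eta_n)$,
\[
 \EE[W_{\mathbb T}^p(\mu_n,n)]=n^{1-p}\EE[\|\sP\mu_n\|_*^p],\qquad\EE[W_{\mathbb T}^p(\mu_n,\mu_n')]=n^{1-p}\EE[\|\sP\mu_n-\sP\mu_n'\|_*^p].
\]
Here we used that $\|\cdot\|_*$ vanishes on constants.

\emph{Step 2. Gaussian replacement.} Let $G$ be the gradient of the Green function of the torus, so that $\|f\|_*\le\|G*f\|_p$. The functions $G_D:=k^2G*\one_D$ satisfy
\[
 \sum_DG_D=0,\qquad|G_D|\les k,\qquad\sum_D|G_D|^2\les k^2\log k,
\]
and $G*\sP\mu_n=\sum_D\mu_n(D)G_D$.

First replace $n$ by an independent Poisson variable $N$ of mean $n$. At each point of the torus this adds or removes $|N-n|$ independent centered terms, bounded by $Ck$ and of variance at most $C\log k$. By Bernstein's inequality the change is $O(n^{1/4}\sqrt{\log n}+k)=o(\sqrt{n\log n})$ in $L^{2p}(\PP)$.

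The counts are now independent. By the central limit theorem and convergence of moments, they can be realized as $m+\sqrt m(Z_D+Z_D')$, where the pairs $(Z_D,Z_D')$ are i.i.d., $Z_D$ is a standard Gaussian, and $Z_D'$ is centered and $o(1)$ in $L^{2p}$. By the Marcinkiewicz--Zygmund inequality, $\sqrt m\sum_DZ_D'G_D$ is $o(\sqrt{n\log n})$ and $\sqrt m\sum_DZ_DG_D$ is $O(\sqrt{n\log n})$ in $L^{2p}$.

We may thus replace $\sP\mu_n$ by the Gaussian field $\Xi:=k^2\sqrt m\sum_DZ_D\one_D$, and $\sP\mu_n'$ by an independent copy $\Xi'$. Since $\Xi-\Xi'$ has the law of $\sqrt2\,\Xi$, the proof is complete.
\end{proof}

\section{The geometric setup}
From now until the end of Section \ref{sec:conc} we assume \eqref{H}, take $n$ large, and write $\mu:=\mu_n$ and $\lambda:=n\rho$. Increasing $K$, we may assume that $h|\nabla V|+|\nabla h|\le K$ a.e.\ in $\R^d$, so that $h|\nabla\Phi|\les1$. Note that $h(x)=o(|x|)$. Hence, for each fixed $A$, as $|x|\to\infty$ and for a.e.\ $y\in B(x,Ah(x))$,
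\begin{equation}\label{slow}
 |h(y)-h(x)|+|v(y)-v(x)|=o(h(x)),\qquad v(x)\cdot\nabla V(y)\ge\frac1{2K},\qquad v(x)\cdot\nabla\Phi(y)\ge\frac1{2K}.
\end{equation}
In particular $e^{-\Phi(x)}\simeq\rho(B(x,h(x)))\to0$, so the sublevel sets of $\Phi$ are compact.

\subsection{Layers}
Let
\[
 S(t):=\int_{\{|\Phi-t|\le1\}}h^{p-d},\qquad\sigma(t):=\int_{\{\Phi<t\}}\dv(h^{p-d}v),
\]
so that $\tau_n=S(\log n)$.

\begin{lemma}\label{lem:layers}
As $t\to\infty$ we have $S(t)\simeq\sigma(t)$, and $\sigma(t+s)/\sigma(t)\to1$ locally uniformly in $s$. Moreover, for every $\theta>0$ and $T\ge0$,
\begin{equation}\label{tails}
 \int_{\R^d}h^{p-d}e^{-\theta\Phi}<\infty,\qquad\int_{\{|\Phi_n|\ge T\}}h^{p-d}e^{-\theta|\Phi_n|}\les_\theta e^{-\theta T/2}\tau_n.
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be bounded, piecewise continuous and compactly supported, and let $\Psi(s):=\int_s^\infty\psi$. Integrating $\dv(\Psi(\Phi)h^{p-d}v)$ over $\R^d$ gives
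\begin{equation}\label{coarea}
 \int_{\R^d}\psi(\Phi)\,h^{p-d}\,v\cdot\nabla\Phi=\int_\R\psi(t)\sigma(t)\,dt.
\end{equation}
Thus $S(t)\simeq\int_{t-1}^{t+1}\sigma$ for large $t$. Since $\dv(h^{p-d}v)=o(h^{p-d})$, we also have $|\sigma(s)-\sigma(t)|=o(S(t))$ for $|s-t|\le1$. The first two claims follow. Iterating them gives $S(s)\les_\eps e^{\eps|s-t|}S(t)$ for every $\eps>0$, all large $t$ and all $s\in\R$. Summing over layers proves \eqref{tails}.
\end{proof}

\subsection{Cells and the local terms}
For small $\eps>0$, the \emph{cells} are the maximal dyadic cubes $D$ whose side satisfies $\ell_D\le\eps\inf_Dh$. They partition $\R^d$. On each cell $\ell_D\simeq\eps h$, and $V$ and $\log h$ oscillate by $O(\eps)$. For any cube $D$ we write $m_D:=\lambda(D)$, $N_D:=\mu(D)$ and $\kappa_D:=N_D/m_D$. On a cell, $m_D\simeq\eps^de^{-\Phi_n}$. Let $\mathcal I$ be the family of cells which meet $\{\Phi_n\le0\}$; they satisfy $m_D\ges_\eps1$.

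\begin{lemma}\label{lem:local}
Let $D$ be a cube of side $\ell$ on which $\ell|\nabla V|\le a$. There is $\Lambda=\Lambda(a)$, with $\Lambda(a)\to1$ as $a\to0$, such that
\begin{gather*}
 \EE[W_D^p(\mu,\kappa_D\lambda)]\le\Lambda\ell^p\EE[\sw_{N_D}],\qquad\EE[\Wb_D^p(\mu,\kappa_D\lambda)]\ge\Lambda^{-1}\ell^p\EE[\sbb_{N_D}],\\
 \EE[\Wb_D^p(\kappa_D\lambda,\lambda)]\les\Lambda\ell^pm_D^{1-p}\,\EE[|N_D-m_D|^p].
\end{gather*}
\end{lemma}
\begin{proof}
By scaling we may assume $D=Q$. As in \cite{BeCa}, we use the Knothe map $T_i(x)=\int_0^{x_i}g_i$, where $g_i$ is the conditional density of $x_i$ given $x_1,\dots,x_{i-1}$ under the normalized restriction of $\rho$. It is a homeomorphism of $\overline Q$ which sends this measure to the uniform one. The matrix $\nabla T$ is triangular, with diagonal entries in $[e^{-a},e^a]$ and the other entries bounded by $2ae^a$. Hence $T$ is bi-Lipschitz, with constants tending to $1$ as $a\to0$. We push the measures forward by $T$, condition on $N_D$, and use \eqref{change} for the last bound.
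\end{proof}

\subsection{The global terms}
\begin{lemma}\label{lem:global}
Let $p>1$ and let $\nu$ be a density of mass $n$ with finite $p$-th moment. Then
\[
 W_p^p(\nu,\lambda)\les\int_{\R^d}h^p\,\frac{|\nu-\lambda|^p}{\lambda^{p-1}}.
\]
\end{lemma}
\begin{proof}
Let $s=p'$. By \eqref{H}, $\dv(h^{-s}\rho v)\le-\frac1{2K}h^{-s}\rho$ outside some ball $B$. For large $t$, the cut-off $\chi_t:=\min(1,(t-\Phi)_+)$ has compact support and satisfies $v\cdot\nabla\chi_t\le0$. For smooth $u$, integrating $\dv(\chi_t|u|^sh^{-s}\rho v)$ gives
\[
 \frac1{2K}\int\chi_t|u|^sh^{-s}\rho\le s\int\chi_t|u|^{s-1}|\nabla u|h^{1-s}\rho+C\int_B|u|^s.
\]
We apply this to $u-u_B$, where $u_B$ is the mean of $u$ on $B$. Using Young's inequality and the Poincar\'e inequality on $B$, and letting $t\to\infty$, we get
\[
 \|(u-u_B)/h\|_{L^s(\lambda)}\les\|\nabla u\|_{L^s(\lambda)}.
\]
The claim follows from H\"older's inequality for $\int(u-u_B)(\nu-\lambda)$ and Lemma \ref{lem:dual}. The moment of $\lambda$ is finite by \eqref{proj} and \eqref{gtail} below.
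\end{proof}

\subsection{Cost of the cut-off}
Lemma \ref{lem:global} is useless for points lying where $\lambda$ is very small, so we first move such points inward. Set $g:=h^pe^{(\Phi_n)_+/4}$. By \eqref{tails},
\begin{equation}\label{gtail}
 \int_{\{\Phi_n>T\}}g\,d\lambda\les e^{-T/4}\tau_n\qquad\text{for }T\ge0.
\end{equation}

\begin{lemma}\label{lem:cut}
Fix $\eps$. To each random measure $\mu'\le\mu$ we can associate a compactly supported density $\mathcal S\mu'$ of the same mass, not depending on $p$, such that
\[
 \mathcal R(\mu'):=W_p^p(\mu',\mathcal S\mu')+\int h^p(\mathcal S\mu')^p\lambda^{1-p}
\]
satisfies, for all $A$ larger than a constant $A_0$,
\[
 \EE[\mathcal R(\mu')]\les_\eps A^{p-1}\,\EE\int g\,d\mu'+A^{-2}\tau_n.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. Moving inward.} Let $\phi(x):=x-v(x)$. By \eqref{slow}, outside a large ball $\phi$ decreases both $V$ and $\Phi$ by at least $1/(2K)$, and $h\circ\phi=(1+o(1))h$. The Jacobian of $\phi$ tends to $1$. Moreover $\phi$ is injective there: if $\phi(x)=\phi(y)$ and $h(y)\le h(x)$, then $|x-y|\le2h(x)$, and so $|x-y|=|v(x)-v(y)|\le|x-y|/2$. Consequently
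\[
 \phi_\sharp(\one_{\{\Phi_n>0\}}\lambda)\le\beta\lambda\qquad\text{for a constant }\beta<1.
\]
Let $k(x)\le1+2K(\Phi_n(x))_+$ be the first $k\ge0$ such that $\Phi_n(\phi^k(x))\le0$, and let $P(x):=\phi^{k(x)}(x)$. Summing a geometric series, and using $|P(x)-x|+h(P(x))\le(k+1)e^{o(1)k}h(x)$ with $k=k(x)$, we obtain
\begin{equation}\label{proj}
 P_\sharp\lambda\le C\lambda,\qquad|P(x)-x|^p+h(P(x))^p\les g(x).
\end{equation}

\emph{Step 2. Spreading.} Let $N_D':=P_\sharp\mu'(D)$ and $\mathcal S\mu':=\sum_{D\in\mathcal I}(N_D'/m_D)\one_D\lambda$. By \eqref{proj},
\[
 W_p^p(\mu',\mathcal S\mu')+\sum_D\ell_D^pN_D'\les\int g\,d\mu'.
\]
The second term of $\mathcal R(\mu')$ is comparable to $\sum_D\ell_D^p(N_D')^pm_D^{1-p}$. The variable $\hat N_D:=P_\sharp\mu(D)\ge N_D'$ is binomial with mean at most $Cm_D$, and
\[
 (N_D')^pm_D^{1-p}\le A^{p-1}N_D'+\hat N_D^pm_D^{1-p}\one_{\{\hat N_D>Am_D\}}.
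\]
For $A\ge2C$, the last term is at most $2^{p+2}A^{-2}m_D^{-1-p}|\hat N_D-\EE\hat N_D|^{p+2}$. Its expectation is therefore $\les_\eps A^{-2}m_D^{-p/2}$. Finally, $\sum_{D\in\mathcal I}\ell_D^pm_D^{-p/2}\les_\eps\tau_n$ by \eqref{tails}.
\end{proof}

\section{The prefactor for $p\le d$ and the rate for $p>d$}\label{sec:ple}
We prove parts (i) and (ii) of Theorem \ref{mainthm}, and the first claim of (iii). Set
\[
 I_n:=\int_{\{\Phi_n\le0\}}h^{p-d}e^{(1-\frac pd)|\Phi_n|}|\Phi_n|^{\frac p2\one_{d=2}},\qquad E_n:=\int_{\{\Phi_n\le0\}}h^{p-d}e^{(1-\frac p2)|\Phi_n|}.
\]
By Lemma \ref{lem:layers} we have $\tau_n\les E_n$ and $\sum_{D\in\mathcal I}\ell_D^pm_D^{1-p/2}\les_\eps E_n$.

\emph{Step 1. Lower bound.} By Lemma \ref{lem:Wb}(a), the triangle inequality, Lemma \ref{lem:local} and \eqref{binom},
\begin{equation}\label{lower}
 \EE[W_p^p(\mu,\lambda)]^{\frac1p}\ge\Big(\Lambda^{-1}\sum_{D\in\mathcal I}\ell_D^p\EE[\sbb_{N_D}]\Big)^{\frac1p}-C_\eps E_n^{\frac1p},
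\end{equation}
where $\Lambda=\Lambda(K\eps)$.

\emph{Step 2. Upper bound.} Let $\mu'$ be the restriction of $\mu$ to the cells not in $\mathcal I$, and set
\[
 \nu:=\sum_{D\in\mathcal I}\kappa_D\one_D\lambda+\mathcal S\mu'.
\]
By Lemma \ref{lem:cut} and \eqref{gtail}, $\EE[\mathcal R(\mu')]\les_\eps\tau_n$. For $p>1$, Lemma \ref{lem:global} and \eqref{binom} give
\[
 \EE[W_p^p(\nu,\lambda)]\les_\eps\sum_{D\in\mathcal I}\ell_D^pm_D^{1-\frac p2}+\int_{\{\Phi_n>0\}}h^p\,d\lambda+\tau_n\les_\eps E_n.
\]
This bound also holds for $p=1$. Indeed, $W_1(\nu,\lambda)\le n^{1/3}W_{3/2}(\nu,\lambda)$, and $E_n\simeq n^{1-p/2}$ for $p<2$ by \eqref{tails}. We bound $W_p^p(\mu,\nu)$ by subadditivity and Lemma \ref{lem:local}, and obtain
\begin{equation}\label{upper}
 \EE[W_p^p(\mu,\lambda)]^{\frac1p}\le\Big(\Lambda\sum_{D\in\mathcal I}\ell_D^p\EE[\sw_{N_D}]\Big)^{\frac1p}+C_\eps E_n^{\frac1p}.
\end{equation}

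\emph{Step 3. The case $p\le d$.} The weight multiplying $h^{p-d}$ in $I_n$ is at least $1$ where $\Phi_n\le-1$. By Lemma \ref{lem:layers}, $S(\log n-k)\ges\tau_n$ for each fixed $k$ and large $n$, with a constant independent of $k$. Hence $\tau_n=o(I_n)$.

It follows that, for each fixed $T$, the region $\{\Phi_n>-T\}$ contributes $o(I_n)$ to $I_n$, to $E_n$, and to the sums in \eqref{lower} and \eqref{upper}. The ratio of the integrand of $E_n$ to that of $I_n$ tends to $0$ as $\Phi_n\to-\infty$, so $E_n=o(I_n)$. On a cell contained in $\{\Phi_n\le0\}$ we have $\log m_D=|\Phi_n|+O_\eps(1)$ and
\[
 \ell_D^pm_D^{1-\frac pd}=(1+O(\eps))\int_D\lambda^{1-\frac pd},\qquad\lambda^{1-\frac pd}=h^{p-d}e^{(1-\frac pd)|\Phi_n|}.
\]
By \eqref{binom2}, both sums are therefore equal to $(\cc+O(\eps)+o(1))I_n$. Sending $n\to\infty$ and then $\eps\to0$ gives
\[
 \EE[W_p^p(\mu,\lambda)]\sim\cc I_n.
\]
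For $p=d$ this is (ii), since $\mathbf c_{2,2}=1/(4\pi)$ by \cite{AST}. For $p<d$ we have $\int\rho^{1-p/d}<\infty$ by \eqref{tails}, and $I_n/\eta_n\to\int\rho^{1-p/d}$ by dominated convergence. This is (i).

\emph{Step 4. The case $p>d$.} Fix $\eps$. By \eqref{binom} and \eqref{tails}, both $E_n$ and the sum in \eqref{upper} are $O(\tau_n)$. Conversely, a cell meeting $\{|\Phi_n|\le1\}$ has $m_D\simeq1$, so it is empty with probability bounded below. In that event $\Wb_D^p(\mu,\lambda)\simeq\ell_D^p$. Summing over these cells with Lemma \ref{lem:Wb}(a), we conclude that
\begin{equation}\label{order}
 \EE[W_p^p(\mu,\lambda)]\simeq\tau_n.
\end{equation}

\section{The prefactor for $p>d$}
Throughout this section and the next, $p>d$. We fix the parameter $\eps$ of the cells once and for all.

\subsection{Reversing superadditivity}
For large $L$ let $r(z):=\sup_y\,(Lh(y)-|z-y|/L)$. This function is $1/L$-Lipschitz and satisfies $r\ge Lh$. Since $\nabla h\to0$, we have $r=Lh$ outside a compact set depending on $L$. Put
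\[
 B_z:=B(z,r(z)),\qquad d\zeta(z):=\frac{dz}{|B_z|},\qquad Z_L:=\int\Wb^p_{B_z}(\mu,\lambda)\,d\zeta(z).
\]
For $x\in B_z$ we have $r(x)=(1+O(1/L))r(z)$. Therefore $\int\one_{B_z}d\zeta(z)=1+O(1/L)$ everywhere.

\begin{proposition}\label{prop:loc}
There is a function $\omega$, with $\omega(L)\to0$ as $L\to\infty$, such that
\[
 Z_L\le(1+C/L)W_p^p(\mu,\lambda)\qquad\text{and}\qquad\EE[W_p^p(\mu,\lambda)]\le\EE[Z_L]+\omega(L)\tau_n.
\]
\end{proposition}
\begin{proof}
The first inequality is Lemma \ref{lem:Wb}(a). With \eqref{order} it gives $\EE[Z_L]\les\tau_n$.

\emph{Step 1. A partition of unity.} Let
\[
 \tilde\chi_z:=\min\Big(1,\Big(\frac{\sqrt L}{r(z)}\dist(\cdot,B_z^c)-1\Big)_+\Big),\qquad c:=\int\tilde\chi_z\,d\zeta(z),\qquad\chi_z:=\frac{\tilde\chi_z}c.
\]
Then $c=1+O(L^{-1/2})$ and $|\nabla c|\les\sqrt L/r$. Thus $\int\chi_zd\zeta(z)=1$ and $\chi_z\le1+CL^{-1/2}$. Since $r(z)\ges Lh$ on $B_z$, for $x,y\in\overline B_z$ we have
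\begin{equation}\label{chi}
 h(y)|\chi_z(x)-\chi_z(y)|\les L^{-\frac12}|x-y|,\qquad h(x)\les L^{-\frac12}\dist(x,\partial B_z)\ \text{ if }\chi_z(x)>0.
\end{equation}

\emph{Step 2. Gluing.} Let $\pi_z$ be optimal for $\Wb^p_{B_z}(\mu,\lambda)$ and set
\[
 \pi:=\int\chi_z(x)\one_{B_z}(y)\,\pi_z\,d\zeta(z).
\]
The cost of $\pi$ is at most $(1+CL^{-1/2})Z_L$. Its first marginal is $\mu-\mu'$, where $\mu'\le\mu$ is the first marginal of $\int\chi_z(x)\one_{\partial B_z}(y)\pi_z\,d\zeta(z)$. Its second marginal is $(1+\xi)\lambda$, where, disintegrating $\pi_z$ with respect to $y\in B_z$,
\[
 \xi(y)=\int\one_{B_z}(y)\int(\chi_z(x)-\chi_z(y))\,\pi_{z,y}(dx)\,d\zeta(z).
\]
By \eqref{chi} and Jensen's inequality,
\begin{equation}\label{small}
 \int h^p\,d\mu'+\int h^p|\xi|^p\,d\lambda\les L^{-p/2}Z_L.
\end{equation}

\emph{Step 3. Removing the errors.} Let $\nu:=(1+\xi)\lambda+\mathcal S\mu'$. By subadditivity, Lemma \ref{lem:global} and \eqref{small},
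\[
 W_p^p(\mu,\nu)\le(1+CL^{-1/2})Z_L+\mathcal R(\mu'),\qquad W_p^p(\nu,\lambda)\les L^{-p/2}Z_L+\mathcal R(\mu').
\]
We split $\int g\,d\mu'$ at the level $\Phi_n=T:=p\log L$. By \eqref{small} and \eqref{gtail},
\[
 \EE\int g\,d\mu'\les(e^{T/4}L^{-p/2}+e^{-T/4})\tau_n\les L^{-p/4}\tau_n.
\]
Lemma \ref{lem:cut} with $A=L^{1/4}$ gives $\EE[\mathcal R(\mu')]\les L^{-1/4}\tau_n$. We conclude by the triangle inequality.
\end{proof}

\subsection{Blow-up of the layer}
Let $Z_{L,T}$ be the part of the integral defining $Z_L$ in which $|\Phi_n(z)|\le T$. For a density $f$ on $B_L:=B(0,L)$, let $\Pi$ be a Poisson process of intensity $f$ and set
\[
 G_L(f):=|B_L|^{-1}\EE[\Wb^p_{B_L}(\Pi,f)].
\]
By Lemma \ref{lem:Wb}(b) and the standard coupling of Poisson processes, $G_L$ is Lipschitz with respect to the $L^1$ norm. Finally, let $\lambda_z(y):=h(z)^d\lambda(z+h(z)y)$.

\begin{lemma}\label{lem:blow}
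There is $\theta>0$ such that, for fixed $L$ and $T$,
\begin{gather}
 0\le\EE[Z_L-Z_{L,T}]\les_Le^{-\theta T/2}\tau_n,\label{trunc}\\
 \EE[Z_{L,T}]=\int_{\{|\Phi_n|\le T\}}h(z)^{p-d}G_L(\lambda_z)\,dz+o(\tau_n).\label{blow}
\end{gather}
\end{lemma}
\begin{proof}
Let $D$ be a cube circumscribed to $B_z$. Uniformly in $z$, we have $r(z)\simeq_Lh(z)$, $r(z)|\nabla V|\les_L1$ on $D$, and $m_D\simeq_Le^{-\Phi_n(z)}$. This follows from \eqref{slow} for large $z$, and from compactness otherwise.

If $\Phi_n(z)\le0$, then $\Wb_{B_z}\le\Wb_D$, Lemma \ref{lem:local} and \eqref{binom} give
\[
 \EE[\Wb^p_{B_z}(\mu,\lambda)]\les_Lh(z)^p(\eta_{m_D}+m_D^{1-p/2}).
\]
If $\Phi_n(z)>0$, then Lemma \ref{lem:Wb}(b) gives the bound $2r(z)^pm_D$. As $p>d\ge2$, in both cases we get $C_Lh(z)^pe^{-\theta|\Phi_n(z)|}$ for some $\theta>0$. Thus \eqref{trunc} follows from \eqref{tails}.

If $|\Phi_n(z)|\le T$ and $n$ is large, then $r(z)=Lh(z)$. Replacing $n$ by an independent Poisson variable of mean $n$ adds or removes, in expectation, at most $\sqrt n\rho(B_z)\les_{L,T}n^{-1/2}$ points in $B_z$. Lemma \ref{lem:Wb}(b) and scaling then give \eqref{blow}.
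\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (iv) and (v)]
For a profile $U$ let
\[
 \mathsf g_L(t):=G_L(e^{-U(t+y_1)})=|B_L|^{-1}\EE\big[\Wb^p_{B(te_1,L)}(\Pi_U,e^{-U(x_1)})\big],\qquad\Gamma_L:=\int_\R\mathsf g_L.
\]
In case (iv) take $U(t)=t$ and $A_n:=\int_{\Sigma_n}|\nabla V|^{d-1-p}d\HH^{d-1}$. In case (v) work along the given subsequence, and take $A_n:=\HH^{d-1}(\partial B_{R_n})h_n^{p-d+1}$. In both cases $h$ and $v$ are chosen as in Remark \ref{rem:ex}.

\emph{Step 1.} We claim that $A_n\simeq\tau_n$ and that
\begin{equation}\label{limZ}
 \lim_{n\to\infty}\frac{\EE[Z_{L,T}]}{A_n}=\int_{\{|U|\le T\}}\mathsf g_L.
\end{equation}
In case (iv), condition \eqref{vM} shows that, uniformly for $|\Phi_n(z)|\le T$ and $y\in B_L$,
\[
 \lambda_z(y)=\exp\Big(-\Phi_n(z)-\frac{\nabla V(z)}{|\nabla V(z)|}\cdot y+o(1)\Big).
\]
By continuity and rotation invariance of $G_L$, we get $G_L(\lambda_z)=\mathsf g_L(\Phi_n(z))+o(1)$. Here $v\cdot\nabla\Phi\to1$ at infinity. Hence, by \eqref{coarea} and Lemma \ref{lem:layers}, the integral in \eqref{blow} equals $\sigma(\log n)\int_{-T}^T\mathsf g_L+o(\tau_n)$. For large $n$, $\Sigma_n=\{\Phi_n=0\}$ is a $C^1$ hypersurface on which $h|\nabla\Phi|\to1$. The divergence theorem gives $\sigma(\log n)\sim A_n$, and the claim follows.

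In case (v), $\Phi_n$ vanishes on $\partial B_{R_n}$ and $h_n/R_n\to0$. Write $z=(R_n+th_n)\hat z$ with $|\hat z|=1$. The set $\{|\Phi_n|\le T\}$ corresponds to bounded $t$, and on it
\[
 h(z)\sim h_n,\qquad\Phi_n(z)=U(t)+o(1),\qquad\lambda_z(y)=\exp(-U(t+\hat z\cdot y)+o(1)).
\]
The claim follows from \eqref{blow} in polar coordinates.

\emph{Step 2.} By \eqref{limZ} and \eqref{trunc}, $\EE[Z_L]/A_n\to\Gamma_L<\infty$. Proposition \ref{prop:loc} gives
\[
 \frac{\Gamma_L}{1+C/L}\le\liminf_{n\to\infty}\frac{\EE[W_p^p(\mu,\lambda)]}{A_n}\le\limsup_{n\to\infty}\frac{\EE[W_p^p(\mu,\lambda)]}{A_n}\le\Gamma_L+C\omega(L).
\]
Hence $\Gamma_L$ as $L\to\infty$ and $\EE[W_p^p(\mu,\lambda)]/A_n$ as $n\to\infty$ converge to the same limit $\Gamma_\infty$. By \eqref{order}, $\Gamma_\infty\in(0,\infty)$.

\emph{Step 3.} Let $\beta_M$ be the quantity under the limit in \eqref{defGamma}. The law of $\Pi_U$ is invariant under translations orthogonal to $e_1$. Lemma \ref{lem:Wb}(a), applied to the balls of radius $L$ contained in $(-M,M)^d$, gives
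\[
 \beta_M\ge(1-L/M)^{d-1}\int_{L-M}^{M-L}\mathsf g_L\qquad\text{for }M>L.
\]
So $\liminf_M\beta_M\ge\Gamma_\infty$. Next apply the same lemma, for $L>\sqrt dM$, in the ball $B(te_1,L)$ to the cubes $u+(-M,M)^d$ with $u\in e_1^\perp\cap B(te_1,L-\sqrt dM)$ and $\zeta=(2M)^{1-d}\HH^{d-1}$. Integrating in $t$ gives $\Gamma_L\ge(1-\sqrt dM/L)^d\beta_M$. So $\beta_M\le\Gamma_\infty$ for all $M$. Thus the limit \eqref{defGamma} exists and equals $\Gamma_\infty$.
\end{proof}

\section{Concentration}\label{sec:conc}
We complete the proof of Theorem \ref{mainthm}(iii). This is the range in which the concentration argument of \cite[Section 8]{CGPT} does not apply. By Proposition \ref{prop:loc} and \eqref{trunc},
\[
 \EE\big[|W_p^p(\mu,\lambda)-Z_{L,T}|\big]\le\big(\omega(L)+C/L+C_Le^{-\theta T/2}\big)\tau_n.
\]
It is therefore enough to show that $\operatorname{Var}(Z_{L,T})=o(\tau_n^2)$ for fixed $L$ and $T$.

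Let $\mathcal L_n:=\{|\Phi_n|\le T+C_L\}$, with $C_L$ so large that $\mathcal L_n$ contains all the balls involved in $Z_{L,T}$. By Lemma \ref{lem:Wb}(b), adding or removing a point $x$ changes $Z_{L,T}$ by at most a constant, depending on $L$, times $h(x)^p\one_{\mathcal L_n}(x)$. The Efron--Stein inequality gives
\[
 \operatorname{Var}(Z_{L,T})\les_L\int_{\mathcal L_n}h^{2p}\,d\lambda\les_{L,T}\tau_n\sup_{\mathcal L_n}h^p.
\]
Fix a large $A$ and let $x\in\mathcal L_n$. For large $n$, by \eqref{slow}, the function $\Phi$ is $C/h(x)$-Lipschitz on $B(x,Ah(x))$ and increases there at rate at least $c/h(x)$ in the direction of $v(x)$. Consider a line with this direction, at distance at most $c'Ah(x)$ from $x$, where $c'$ is a small constant. Inside the ball, it meets $\{|\Phi-\Phi(x)|\le1\}$ in a set of length $\ges h(x)$. By Lemma \ref{lem:layers},
\[
 \tau_n\simeq S(\Phi(x))\ges A^{d-1}h(x)^p.
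\]
Since $A$ is arbitrary and $d\ge2$, we get $\sup_{\mathcal L_n}h^p=o(\tau_n)$. This concludes the proof of Theorem \ref{mainthm}.\qed

\section{Radially nonincreasing densities}
We prove Theorem \ref{thm:mono}. We use \cite[Theorems A.2 and A.5]{CGPT}, for uniform densities only. Combined with Theorem \ref{thm:cube}, they state that for uniform points in a ball or an annulus $\Omega$,
\begin{equation}\label{domain}
 \EE[W_\Omega^p(\mu_n,n/|\Omega|)]\sim\EE[\Wb_\Omega^p(\mu_n,n/|\Omega|)]\sim\cc|\Omega|^{p/d}\eta_n.
\end{equation}
To handle the tails we let the origin act as a reservoir, by setting $\mathcal W:=\Wb^p_{\R^d\setminus\{0\}}$. This cost is subadditive without any constraint on the masses. For measures of equal mass,
\begin{equation}\label{origin}
 \mathcal W\le W_p^p\le2^{p-1}\mathcal W,
\end{equation}
because pairs $(x,0)$ and $(0,y)$ can be joined into pairs $(x,y)$.

For $0\le f\le\rho$, let $\mu^f$ be obtained by keeping each $X_i$ independently with probability $f/\rho(X_i)$. A decomposition of $\rho$ into such functions gives a decomposition of $\mu_n$. Set $\lambda:=n\rho$.

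\emph{Step 1. A single ball.} Let $f$ be radial and supported on a ball $B_r$, with $\sup f\le b\inf_{B_r}f$. Let $N$ be the mass of $\mu^f$ and $m:=\EE[N]$. We claim that
\begin{equation}\label{ball}
 \EE[\mathcal W(\tfrac Nmnf,nf)]=o(\eta_n)\ \text{ for fixed }f,\qquad\EE[\mathcal W(\mu^f,nf)]\les_b\eta_n\int f^{1-\frac pd}.
\end{equation}
The monotone radial map sending $f$ to a constant on $B_r$ is bi-Lipschitz, with constants depending only on $b$ and $d$. We may thus assume that $f$ is constant.

Let $\vartheta:=|N-m|/\max(N,m)$. On the unit ball, the map
\[
 x\mapsto\frac x{|x|}\Big(\frac{(|x|^d-\vartheta)_+}{1-\vartheta}\Big)^{1/d}
\]
sends a fraction $\vartheta$ of the uniform measure to the origin and spreads the rest uniformly. It moves $x$ by at most $|x|\min(1,\vartheta|x|^{-d})\le\vartheta^\alpha|x|^{1-d\alpha}$, for any $\alpha\in(0,1]$. This bound belongs to $L^p(B_1)$ if $\alpha<1/p+1/d$. Since $p<d$, we can take $\alpha=1$ when $d=2$, and $\alpha>2/d$ when $d\ge3$. For $m\ge1$ we obtain
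\[
 \EE[\mathcal W(\tfrac Nmnf,nf)]\les r^p\,\EE[\max(N,m)\vartheta^{\alpha p}]\les r^pm^{1-\alpha p/2}.
\]
This proves the first claim. With \eqref{domain} it also gives $\EE[\mathcal W(\mu^f,nf)]\les r^p\eta_m$ for $m\ge1$. For $m\le1$, sending all mass to the origin costs at most $2r^pm\le2r^pm^{1-p/d}$ in expectation. Since $m\le n$, the second claim follows.

\emph{Step 2. A rough bound.} Let $f\le\rho$ be radially nonincreasing. The function $\tilde f:=\sum_{j\in\mathbb Z}2^j\one_{\{f>2^j\}}$ satisfies $f\le\tilde f\le2f$. Thus $f$ is the sum of the functions $f_j:=2^j\one_{\{f>2^j\}}f/\tilde f$, and Step 1 applies to each of them with $b=2$. By subadditivity,
\begin{equation}\label{rough}
 \EE[\mathcal W(\mu^f,nf)]\les\eta_n\sum_j2^{j(1-\frac pd)}|\{f>2^j\}|\les\eta_n\int f^{1-\frac pd}.
\end{equation}

\emph{Step 3. Reduction to step functions.} For $\eps>0$, the sets $A_i:=\{(1+\eps)^i<\rho\le(1+\eps)^{i+1}\}$ are, up to null sets, annuli, balls or empty. Let $\bar\rho$ be obtained by averaging $\rho$ on each of them. The monotone radial map from $\rho$ to $\bar\rho$ has Jacobian $1+O(\eps)$, so it is bi-Lipschitz on $\{\rho>0\}$ with constants $1+O(\eps)$. We may therefore assume that $\rho$ is constant on each $A_i$.

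\emph{Step 4. Lower bound.} Apply Lemma \ref{lem:Wb}(a) to finitely many of the $A_i$. In each of them, adjust the mass by \eqref{change} at an expected cost $O(n^{1-p/2})=o(\eta_n)$, and use \eqref{domain}. This gives
\[
 \liminf_{n\to\infty}\frac{\EE[W_p^p(\mu_n,\lambda)]}{\eta_n}\ge\cc\sum_i\int_{A_i}\rho^{1-\frac pd}.
\]
We then let the finite family exhaust all the $A_i$.

\emph{Step 5. Upper bound.} Assume $\int\rho^{1-p/d}<\infty$. For small $t>0$ write
\[
 \rho=f^0+f^1,\qquad f^0:=(\min(\rho,1/t)-t)_+.
\]
The function $f^1$ is radially nonincreasing, and $\int(f^1)^{1-p/d}\to0$ as $t\to0$. The function $f^0$ is supported on a ball, which is a finite union of annuli and one central ball, on each of which $f^0$ is a positive constant. Let $\nu$ be obtained by averaging $\mu^{f^0}$ on each of these pieces. By subadditivity and \eqref{domain},
\[
 \EE[W_p^p(\mu^{f^0},\nu)]\le(\cc+o(1))\,\eta_n\int\rho^{1-\frac pd}.
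\]
With $N$ and $m$ as in Step 1 for $f=f^0$, Lemma \ref{lem:dual} and the Poincar\'e inequality on the ball give $\EE[W_p^p(\nu,\frac Nmnf^0)]=O(n^{1-p/2})$. Hence $\EE[\mathcal W(\nu,nf^0)]=o(\eta_n)$ by \eqref{ball}. By \eqref{origin}, subadditivity and \eqref{rough},
\[
 \EE[W_p^p(\nu+\mu^{f^1},\lambda)]\les\Big(o(1)+\int(f^1)^{1-\frac pd}\Big)\eta_n.
\]
Since $W_p(\mu_n,\nu+\mu^{f^1})\le W_p(\mu^{f^0},\nu)$, we conclude by the triangle inequality, sending $n\to\infty$ and then $t\to0$.\qed

\end{document}
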